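\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Sob}{\mathrm{W}}
\newcommand{\Ahat}{\widehat{\mathrm{A}}}
\newcommand{\dd}{\mathrm{d}}
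\newcommand{\ver}{\mathrm{vert}}

\title[PSC with point singularities via symmetry]{Positive scalar curvature with point singularities via symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cecchini--Frenck--Zeidler that Schoen's conjecture on $\Lp^\infty$-metrics fails in all dimensions $n\geq 8$, with a single singular point when $n\equiv 0,1,2,4 \bmod 8$.
The original proof builds the metric handle by handle, using the Gromov--Lawson surgery theorem in a version for manifolds with boundary.
We instead choose manifolds on which $\SO(3)$ acts outside a ball.
The metric is then obtained from one Riemannian submersion and one conformal change, and its curvature is estimated directly by O'Neill's formula.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about lower scalar curvature bounds is how singular a metric may become before the classical obstructions to positive scalar curvature (``psc'') cease to apply.
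This note concerns the following class of singular metrics.

\begin{definition}[{cf.~\cite[Definition~1.3]{LiMan}}]
An \emph{$\Lp^\infty$-metric} on a closed manifold $M$ is a measurable field $g$ of symmetric bilinear forms on $TM$ with $\Lambda^{-1}g_0\leq g\leq\Lambda g_0$ almost everywhere, for some smooth metric $g_0$ and some constant $\Lambda\geq1$.
\end{definition}

Schoen predicted that, within this class, singularities of codimension three or more give no extra freedom.

\begin{conjecture}[{Schoen, cf.~\cite[Conjecture~1.5]{LiMan}}]\label{conj:schoen}
Suppose that the closed manifold $M$ has no smooth psc metric.
If an $\Lp^\infty$-metric on $M$ is smooth with $\scal\geq0$ away from a closed submanifold of codimension at least three, then it extends to a smooth Ricci-flat metric on $M$.
\end{conjecture}

If the extension may involve a change of atlas along the singular set, this holds in dimension three by Li--Mantoulidis~\cite{LiMan} and on tori by Wang--Wang--Xie~\cite{WWX}.
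Further positive results are due to Kazaras~\cite{Kazaras} in dimension four and to Antonelli--Sz\'ekelyhidi~\cite{AS} for metrics that are continuous or close to a smooth one.
In general, however, the conjecture is false.
Our purpose is to give a simpler proof of this fact, in the full form in which it was discovered.

\begin{theoremx}[{Cecchini--Frenck--Zeidler \cite[Theorem~A]{CFZ}}]\label{thm:main}
Let $n\geq8$.
There are a closed smooth $n$-manifold $M$ without smooth psc metrics, a closed connected submanifold $S\subset M$ of codimension $d\geq8$, and an $\Lp^\infty$-metric $g$ on $M$ such that
\begin{enumerate}
\item $g$ is smooth on $M\setminus S$ and $\inf_{M\setminus S}\scal_g>0$,
\item $g$ is of class $\Sob^{2,p/2}$ for every $p<d$.
\end{enumerate}
For $n\equiv0,1,2,4\bmod 8$ one can take $S$ to be a point.
Thus Conjecture~\ref{conj:schoen} fails in each dimension $n\geq8$, and it fails for singular sets of arbitrarily large codimension.
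\end{theoremx}

The proof in \cite{CFZ}, which is the only one we know of, constructs a psc metric with product boundary on the complement of a ball and then attaches a cone.
The difficulty lies in the first step.
There the manifold is made $2$-connected by surgery, Gajer's extension~\cite{Gajer} of the surgery theorem of Gromov--Lawson and Schoen--Yau~\cite{GLclass,SY} is applied to a suitable handle decomposition, and the surgery theorem is used once more to return to the original manifold.

We observe that none of this is needed if the manifold is well chosen.
A closed spin manifold with non-zero $\Ahat$-genus has no non-trivial smooth $\SO(3)$-action, but it may have one on the complement of a ball, and this is enough to produce the metric.

\begin{example}\label{ex:eight}
For small $s>0$, the manifold
\[
W=\{z\in\C^5 : |z|\leq1,\ z_1^2+z_2^2+z_3^2+z_4^3+z_5^{167}=s\}
\]
has the standard $7$-sphere as its boundary, and $\SO(3)$ acts on the first three coordinates.
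Attaching a disk gives a spin manifold with $|\Ahat|=1$, which is our example for $n=8$.
\end{example}

The construction of the metric is carried out in full in Section~\ref{sec:metric}.
It quotes no existence theorem for psc metrics, and it needs only O'Neill's formula and the formula for a conformal change.
What we do quote is classical topology from the 1960s, collected in Theorem~\ref{thm:classical}, and the Dirac obstruction to psc on closed manifolds.
The price of this approach is that it yields specific examples, whereas \cite[Proposition~2.1]{CFZ} treats all simply connected manifolds of dimension at least five.
That generality plays no role in Theorem~\ref{thm:main}.

\begin{remark}[Origin of the ideas]
That non-abelian symmetry produces psc is the theorem of Lawson--Yau~\cite{LY}.
Our Lemma~\ref{lem:cylinder} is a version of it with a cylindrical end, and it uses the deformation of Cheeger~\cite{Cheeger}, whose curvature was analysed by M\"uter (see~\cite{Ziller}).
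Cavenaghi--e~Silva--Speran\c{c}a~\cite{CSS} have already proved the Lawson--Yau theorem by this deformation.
Our argument is a short form of this approach for $\SO(3)$, which needs no analysis of the singular orbits.
Dessai--Gonz\'alez-\'Alvaro~\cite{DG} used Cheeger deformations to put psc metrics on Brieskorn varieties of dimension $4k+2$ in their study of moduli spaces.
Carr~\cite{Carr} constructed psc metrics with product boundary on $E_8$-plumbings by the Gromov--Lawson technique.
From \cite{CFZ} we take the plan of coning off a product boundary, the homogeneity argument for the Sobolev regularity, and the use of exotic spheres and of products with tori.
Our contribution is to combine these ideas into a proof of Theorem~\ref{thm:main} in which no metric has to be carried through a surgery.
\end{remark}

Section~\ref{sec:metric} constructs the metrics, and Section~\ref{sec:examples} supplies the manifolds and proves Theorem~\ref{thm:main}.
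Appendix~\ref{sec:tori} recalls the standard index argument for products with tori.

\section{Conical metrics from symmetry}\label{sec:metric}

The geometric content of Theorem~\ref{thm:main} is the following statement.
Note that the gluing map is not required to respect the action.

\begin{proposition}\label{prop:cone}
Let $W$ be a compact connected manifold of dimension $n\geq3$ with a non-trivial smooth $\SO(3)$-action, and let $\phi\colon\partial W\to S^{n-1}$ be a diffeomorphism.
Then $W\cup_\phi D^n$ carries an $\Lp^\infty$-metric which is smooth with uniformly positive scalar curvature outside the centre of $D^n$, and which is of class $\Sob^{2,p/2}$ for every $p<n$.
\end{proposition}

We first attach a half-infinite cylinder to $W$ and shorten the orbits of the action.
This keeps all sectional curvatures almost non-negative and creates, at every point, one plane whose curvature is definitely positive.
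A conformal change then turns the cylinder into a cone.

\begin{lemma}\label{lem:cylinder}
For $W$ as above, $X=W\cup(\partial W\times[0,\infty))$ has a metric $\bar g$ with $\inf\scal_{\bar g}>0$ whose restriction to the cylinder is $h+\rho^2\dd t^2$, for some metric $h$ on $\partial W$ and some constant $\rho>0$.
\end{lemma}

\begin{proof}
We attach the cylinder using an equivariant collar, so that $G=\SO(3)$ acts smoothly on $X$ and preserves the coordinate $t$.
Averaging gives an invariant metric $g_0$ on $X$ of the form $h_0+\dd t^2$ on the cylinder.
Let $Q$ be the bi-invariant metric on $G$ for which the Lie algebra is Euclidean $\R^3$ with the cross product.
For $e\in\R^3$, let $K_e$ be the Killing field on $X$ generated by $e$.

\smallskip
\emph{Step 1: Scaling.}
The Lie algebra is simple and the action is non-trivial, so $K_e\not\equiv0$ for $e\neq0$.
A Killing field on a connected manifold is determined by its $1$-jet at any point, so $K_e$ and $\nabla K_e$ then have no common zero.
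Since nothing depends on $t$ along the cylinder, compactness gives $A\geq1$ with
\[
\|\nabla K_e\|\leq A\qquad\text{and}\qquad |K_e|+\|\nabla K_e\|\geq 2/A
\]
on $X$ for all unit vectors $e$, where $\|\cdot\|$ is the operator norm.
Passing to $g=\rho^2g_0$ multiplies $|K_e|$ by $\rho$ and the sectional curvature by $\rho^{-2}$, and it does not change $\|\nabla K_e\|$.
Put $\delta=1/(40n^2A^2)$.
For large $\rho\geq A$, the metric $g$ therefore satisfies, at every point and for all unit vectors $e$,
\begin{equation}\label{eq:bounds}
\sec_g\geq-\delta,\qquad \|\nabla K_e\|\leq A,\qquad |K_e|\leq1\ \Longrightarrow\ \|\nabla K_e\|\geq 1/A.
\end{equation}

\smallskip
\emph{Step 2: The metric.}
The action $a\cdot(x,b)=(ax,ab)$ of $G$ on $(X\times G,g+Q)$ is free and isometric, and $\pi(x,b)=b^{-1}x$ identifies its quotient with $X$.
Let $\bar g$ be the metric on $X$ for which $\pi$ is a Riemannian submersion.
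Over the cylinder, the factor $([0,\infty),\rho^2\dd t^2)$ splits off equivariantly, so $\bar g$ has the required form there.

Fix $x\in X$ and define $K\colon\R^3\to T_xX$ by $Ke=K_e(x)$.
The vertical space at $(x,1)$ consists of the vectors $(Ke,e)$, so the horizontal vectors are those of the form $(u,-K^*u)$.
For linearly independent horizontal vectors $U=(u,\xi)$ and $V=(v,\eta)$, extended to horizontal fields, O'Neill's formula~\cite{ONeill} reads
\[
|U\wedge V|^2\sec_{\bar g}(\pi_*U,\pi_*V)=\Rm_g(u,v,v,u)+\tfrac14|\xi\times\eta|^2+\tfrac34\bigl|[U,V]^{\ver}\bigr|^2.
\]
As $|u\wedge v|\leq|U\wedge V|$, it follows that
\[
\sec_{\bar g}(\pi_*U,\pi_*V)\geq q(U,V)-\delta,\qquad q(U,V):=\frac{|\xi\times\eta|^2+\bigl|[U,V]^{\ver}\bigr|^2}{4\,|U\wedge V|^2}\geq0.
\]
It suffices to find one pair with $q(U,V)\geq1/(40A^2)$.
Indeed, summing over an orthonormal basis whose first two vectors span the corresponding plane then gives
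\[
\scal_{\bar g}(x)\geq\frac{2}{40A^2}-n(n-1)\delta\geq\frac1{40A^2}.
\]

\smallskip
\emph{Step 3: One positive plane.}
Suppose first that $\|K\|>1$.
Choose an orthonormal eigenbasis $e_1,e_2,e_3$ of $K^*K$.
The vectors $Ke_i$ are pairwise orthogonal, and we order their lengths as $\lambda_1\geq\lambda_2\geq\lambda_3$.
Since $e_1=\pm e_2\times e_3$, we have
\[
\pm K_{e_1}=[K_{e_2},K_{e_3}]=\nabla_{K_{e_2}}K_{e_3}-\nabla_{K_{e_3}}K_{e_2},
\]
so \eqref{eq:bounds} gives $1<\lambda_1\leq A(\lambda_2+\lambda_3)\leq2A\lambda_2$.
The vectors $U=(Ke_1/\lambda_1,-\lambda_1e_1)$ and $V=(Ke_2/\lambda_2,-\lambda_2e_2)$ are horizontal and orthogonal, and
\[
q(U,V)\geq\frac14\cdot\frac{\lambda_1^2}{1+\lambda_1^2}\cdot\frac{\lambda_2^2}{1+\lambda_2^2}\geq\frac14\cdot\frac12\cdot\frac1{1+4A^2}\geq\frac1{40A^2}.
\]

Suppose now that $\|K\|\leq1$, and fix a unit vector $e$.
By \eqref{eq:bounds} there are unit vectors $u,v\in T_xX$ with $\langle\nabla_uK_e,v\rangle\geq1/A$.
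They are linearly independent because $\nabla K_e$ is skew.
Let $U=(u,\xi)$ and $V=(v,\eta)$ be the corresponding horizontal vectors.
Consider the vertical Killing field $Y=(K_e,Z_e)$, where $Z_e$ is the right-invariant field on $G$ with value $e$ at $1$.
At $(x,1)$, each of $U$, $V$, $Y$ has length at most $\sqrt2$.
Differentiating $\langle U,Y\rangle=\langle V,Y\rangle=0$ and using $\nabla_\xi Z_e=\pm\frac12\xi\times e$, we get
\[
\langle[U,V],Y\rangle=-2\langle\nabla_UY,V\rangle=-2\langle\nabla_uK_e,v\rangle\pm\langle\xi\times\eta,e\rangle.
\]
Hence $2/A\leq\sqrt2\,|[U,V]^{\ver}|+|\xi\times\eta|$.
By Cauchy--Schwarz, the numerator of $q(U,V)$ is at least $4/(3A^2)$.
The denominator is at most $16$, so $q(U,V)\geq1/(12A^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Take $(X,\bar g)$ from Lemma~\ref{lem:cylinder} and a smooth function $\tau\colon X\to[0,\infty)$ which equals $t$ on $\partial W\times[1,\infty)$.
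The metric $\hat g=\exp(-2\varepsilon\tau)\,\bar g$ has
\[
\scal_{\hat g}=\exp(2\varepsilon\tau)\Bigl(\scal_{\bar g}+2(n-1)\varepsilon\,\Delta_{\bar g}\tau-(n-1)(n-2)\varepsilon^2|\dd\tau|_{\bar g}^2\Bigr).
\]
Since $\Delta_{\bar g}\tau$ and $|\dd\tau|_{\bar g}$ are bounded, this is uniformly positive for small $\varepsilon>0$.

Put $r=\exp(-\varepsilon t)$.
The map $(y,t)\mapsto r\phi(y)$ identifies the cylinder with $D^n\setminus\{0\}$, and hence $X$ with $(W\cup_\phi D^n)\setminus\{0\}$.
Here we use that the diffeomorphism type of a gluing does not depend on the collars.
Near $0$ we have
\[
\hat g=r^2\phi_*h+(\rho/\varepsilon)^2\dd r^2.
\]
Dilation by a factor $c>0$ multiplies this metric by $c^2$.
So its Cartesian coefficient matrix $(\hat g_{ij})$ is homogeneous of degree zero, as well as smooth and positive definite away from $0$.
By compactness of $S^{n-1}$, its eigenvalues are bounded above and away from zero, so $\hat g$ is an $\Lp^\infty$-metric.
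Homogeneity also gives $\partial\hat g_{ij}=O(r^{-1})$ and $\partial^2\hat g_{ij}=O(r^{-2})$, and these lie in $\Lp^{p/2}$ for $p<n$.
They are the weak derivatives, because integration by parts over $\{r>s\}$ produces boundary terms of size $O(s^{n-2})$.
\end{proof}

\section{Counterexamples from Brieskorn varieties}\label{sec:examples}

It remains to find manifolds $W\cup_\phi D^n$ as in Proposition~\ref{prop:cone} which have no smooth psc metric.
We use the following classical results.

\begin{theorem}\label{thm:classical}
Let $m\geq2$.
\begin{enumerate}
\item\label{it:brieskorn} \textup{(Brieskorn \cite{Brieskorn}; see also \cite{HirzBourbaki})}
For $k\geq1$ and sufficiently small $s>0$,
\[
W_{m,k}=\bigl\{z\in\C^{2m+1} : |z|\leq1,\ z_1^2+\dots+z_{2m-1}^2+z_{2m}^3+z_{2m+1}^{6k-1}=s\bigr\}
\]
is a compact connected parallelizable $4m$-manifold of signature $\pm8k$ whose boundary is a homotopy sphere.
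\item\label{it:km} \textup{(Kervaire--Milnor \cite[Theorem~7.5]{KM}, Smale \cite{Smale})}
There is an integer $\sigma_m\geq1$ such that a homotopy $(4m-1)$-sphere is diffeomorphic to $S^{4m-1}$ whenever it bounds a parallelizable manifold of signature divisible by $\sigma_m$.
For $m=2$ one can take $\sigma_2=224$.
\item\label{it:hirzebruch} \textup{(Hirzebruch \cite[\S\S1, 8]{HirzBook})}
A closed oriented $4m$-manifold $N$ with $p_j(N)=0$ for $0<j<m$ satisfies
\[
\sign(N)=-2^{2m+1}(2^{2m-1}-1)\,\Ahat(N).
\]
\item\label{it:hitchin} \textup{(Milnor \cite{Milnor}, Adams \cite{Adams}, Hitchin \cite{Hitchin}, Smale \cite{Smale})}
For $9\leq n\equiv1,2\bmod8$ there is a diffeomorphism $\phi$ of $S^{n-1}$ such that the homotopy sphere $D^n\cup_\phi D^n$ has non-zero $\alpha$-invariant, and hence no smooth psc metric.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:manifold}
For every $m\geq2$ there is a closed spin manifold $N=W\cup_\phi D^{4m}$ with $\Ahat(N)\neq0$, where $W$ is connected and has a non-trivial smooth $\SO(3)$-action.
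\end{lemma}

\begin{proof}
Take $W=W_{m,k}$ with $8k$ divisible by $\sigma_m$.
Since $2m-1\geq3$, the group $\SO(3)$ acts on the coordinates $(z_1,z_2,z_3)$ by real matrices.
This preserves $|z|$ and $z_1^2+z_2^2+z_3^2$, and it moves the point $(\sqrt s,0,\dots,0)\in W$.
By parts \eqref{it:brieskorn} and \eqref{it:km} of Theorem~\ref{thm:classical}, there is a diffeomorphism $\phi\colon\partial W\to S^{4m-1}$, and $N=W\cup_\phi D^{4m}$ has signature $\pm8k\neq0$.
Restriction from $N$ to $W$ is injective on cohomology in degrees below $4m$, with any coefficients, and $W$ is parallelizable.
Hence $w_1(N)$, $w_2(N)$ and $p_1(N),\dots,p_{m-1}(N)$ vanish.
So $N$ is spin, and $\Ahat(N)\neq0$ by part \eqref{it:hirzebruch}.
\end{proof}

Example~\ref{ex:eight} is the case $m=2$, $k=28$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\equiv0,4\bmod8$, let $M$ be the manifold of Lemma~\ref{lem:manifold} with $4m=n$.
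It has no smooth psc metric by Lichnerowicz's theorem, which is the case $\ell=0$ of Lemma~\ref{lem:tori}.
If $n\equiv1,2\bmod8$, let $M=D^n\cup_\phi D^n$ be as in Theorem~\ref{thm:classical}\eqref{it:hitchin}, and let $\SO(3)$ act on the first disk by rotating three coordinates.
In both cases, Proposition~\ref{prop:cone} provides the required metric with $S$ a point and $d=n$.

For the remaining $n$, let $N$ be the $8$-dimensional example, with its metric $\hat g$ and singular point $\ast$.
Put $M=N\times T^{n-8}$ and $S=\{\ast\}\times T^{n-8}$, so that $S$ is connected and $d=8$.
Let $g$ be the product of $\hat g$ with a flat metric.
Then $\scal_g=\scal_{\hat g}$ is uniformly positive on $M\setminus S$.
The coefficients of $g$ do not depend on the torus coordinates, so $g$ is an $\Lp^\infty$-metric of class $\Sob^{2,p/2}$ for every $p<8$.
Finally, $M$ has no smooth psc metric by Lemma~\ref{lem:tori}.
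\end{proof}

\begin{remark}
In Lemma~\ref{lem:manifold}, the action on the sphere $\partial W$ is not smoothly conjugate to a linear one.
Otherwise we could choose $\phi$ so that the action extends smoothly over the disk, and \cite{LY} would give a smooth psc metric on a spin manifold with $\Ahat\neq0$.
The action does extend to the cone over $\partial W$, and this is all that an $\Lp^\infty$-metric requires.
\end{remark}

\appendix

\section{Products with tori}\label{sec:tori}

The following is due to Lichnerowicz for $\ell=0$ and to Gromov--Lawson~\cite{GLspin} in general.
We include the usual argument, referring to \cite{LM} for the Lichnerowicz formula and the index theorem.

\begin{lemma}\label{lem:tori}
If $N$ is a closed spin $4m$-manifold with $\Ahat(N)\neq0$ and $\ell\geq0$, then $N\times T^\ell$ has no smooth psc metric.
\end{lemma}

\begin{proof}
Suppose that it has one.
After multiplying by a circle, we may assume that $\ell$ is even.
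Write $T^\ell=\R^\ell/\Z^\ell$, and lift the metric to the covering $N\times\R^\ell/(j\Z)^\ell$ for an integer $j\geq1$.
On this covering, the form
\[
\omega_j=j^{-2}\sum_{i=1}^{\ell/2}\dd x_{2i-1}\wedge\dd x_{2i}
\]
has integral periods, so it is the Chern form of a Hermitian line bundle with connection.
Its norm is $O(j^{-2})$, while the scalar curvature has a positive lower bound independent of $j$.
For large $j$, the Lichnerowicz formula therefore shows that the Dirac operator twisted by this bundle is invertible.
But its index is $\pm\Ahat(N)\int\exp(\omega_j)=\pm\Ahat(N)\neq0$, where the integral is taken over $\R^\ell/(j\Z)^\ell$.
This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{AS}
G.~Antonelli and G.~Sz\'ekelyhidi, \emph{Removability of non-isolated singularities for Einstein metrics and RCD spaces}, arXiv:2609.01464.

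\bibitem{Brieskorn}
E.~Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. \textbf{2} (1966), 1--14.

\bibitem{Carr}
R.~Carr, \emph{Construction of manifolds of positive scalar curvature}, Trans. Amer. Math. Soc. \textbf{307} (1988), 63--74.

\bibitem{CSS}
L.~F. Cavenaghi, R.~J.~M. e~Silva and L.~D. Speran\c{c}a, \emph{Positive Ricci curvature through Cheeger deformations}, arXiv:1810.09725.

\bibitem{CFZ}
S.~Cecchini, G.~Frenck and R.~Zeidler, \emph{Positive scalar curvature with point singularities}, arXiv:2407.20163.

\bibitem{Cheeger}
J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{DG}
A.~Dessai and D.~Gonz\'alez-\'Alvaro, \emph{Moduli space of metrics of nonnegative sectional or positive Ricci curvature on homotopy real projective spaces}, arXiv:1902.08919.

\bibitem{Gajer}
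P.~Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. \textbf{5} (1987), 179--191.

\bibitem{GLspin}
M.~Gromov and H.~B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. \textbf{111} (1980), 209--230.

\bibitem{GLclass}
M.~Gromov and H.~B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

\bibitem{HirzBook}
F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

\bibitem{HirzBourbaki}
F.~Hirzebruch, \emph{Singularities and exotic spheres}, S\'eminaire Bourbaki \textbf{10} (1966--68), Exp. 314, 13--32.

\bibitem{Hitchin}
N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem{Kazaras}
D.~Kazaras, \emph{Desingularizing positive scalar curvature $4$-manifolds}, Math. Ann. \textbf{390} (2024).

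\bibitem{KM}
M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem{LM}
H.~B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{LY}
H.~B. Lawson and S.-T. Yau, \emph{Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres}, Comment. Math. Helv. \textbf{49} (1974), 232--244.

\bibitem{LiMan}
C.~Li and C.~Mantoulidis, \emph{Positive scalar curvature with skeleton singularities}, Math. Ann. \textbf{374} (2019), 99--131.

\bibitem{Milnor}
J.~Milnor, \emph{Remarks concerning spin manifolds}, in: Differential and combinatorial topology, Princeton University Press, 1965, 55--62.

\bibitem{ONeill}
B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem{SY}
R.~Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

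\bibitem{Smale}
S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem{WWX}
J.~Wang, J.~Wang and Z.~Xie, \emph{$L^\infty$-metrics on tori and Schoen's conjecture}, arXiv:2606.21325.

\bibitem{Ziller}
W.~Ziller, \emph{On M.~Mueter's Ph.D. thesis on Cheeger deformations}, arXiv:0909.0161.

\end{thebibliography}

\end{document}
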